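\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\RKK}{\mathcal{R}KK}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\EV}{EV}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
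\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Integral higher twisted $K$-theory of $SU(n)$]{Integral equivariant higher twisted $K$-theory \\ of $SU(n)$ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equivariant higher twisted $K$-theory of $G=SU(n)$ over the integers, for every $n$ and every exponential functor twist. The $C^*$-algebra of the twist is equivariantly $KK$-equivalent to the tensor product of a UHF-algebra and $n-1$ mapping cones, and its $K$-theory is the cohomology of an explicit Koszul complex. Evans and Pennig computed the rational groups and conjectured that their formula holds integrally. We prove this for the symmetric functors they consider and find a necessary and sufficient condition for all functors with polynomial character. The condition can fail, already for $SU(3)$. We also show that all exponential functor twists are multiplicative in $KK$-theory, and that the product of the higher fusion ring is a Pontryagin product.
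\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Freed, Hopkins and Teleman \cite{FHT}, the Verlinde ring of a compact, simple and simply connected Lie group $G$ is a twisted equivariant $K$-group of $G$ for the conjugation action. This group sits in degree $\dim(G)$, it is a quotient of the representation ring $R(G)$, and its product is induced by the multiplication of $G$. The group in the other degree is zero. All of this is true over the integers.

The twists in this theorem come from $H^3_G(G;\Z)$, but $K$-theory has many more. Non-equivariantly they are modelled by bundles of stabilised strongly self-absorbing $C^*$-algebras \cite{DP}. For $G=SU(n)$, Evans and Pennig \cite{EP1} obtained equivariant twists of this kind from \emph{exponential functors}. These are continuous functors $F$ on finite-dimensional complex inner product spaces and unitaries, with natural, associative and unital unitaries $\tau\colon F(V\oplus W)\to F(V)\otimes F(W)$. We always assume $F(\C)\neq0$ and $n\geq2$. The twist is a Fell bundle $\cE$ whose unit fibres are the UHF-algebra $D=\End(F(\C^n))^{\otimes\infty}$. Its $K$-groups $K^G_*(C^*(\cE))$ are modules over
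\[
 R_F(G)=R(G)[F(\rho)^{-1}]\ ,
\]
where $\rho$ is the standard representation. Powers of the determinant give the classical twists.

These groups were computed in \cite{EP1} for $n=2$, and rationally for $n=3$. The sequel \cite{EP2} gives the rational groups for all $n$, for symmetric monoidal functors with values in super-vector spaces. Both papers exhibit a higher fusion ideal $J_F\subset R_F(G)$ and conjecture that the rationalisation can be removed (see the discussion after \cite[Thm.~5.16]{EP1}, and \cite[Sec.~1.2]{EP2}), that is,
\begin{equation}\label{eqn:conj}
 K^G_{\dim(G)}(C^*(\cE))\cong R_F(G)/J_F\ ,\qquad K^G_{\dim(G)+1}(C^*(\cE))=0\ .
\end{equation}
For $n=3$ and the first eight tensor powers of the exterior algebra this was checked by computer in \cite{EP1}. That paper also asks whether the ring structure in \eqref{eqn:conj} has its origin in a multiplicative structure on the twist.

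We compute the integral groups for all $n$ and all $F$, by determining $C^*(\cE)$ itself up to equivariant $KK$-equivalence. Let $\ell=n-1$, let $t_1,\dots,t_n$ be the weights of $\rho$, and let $f(t)=\sum_kf_kt^k\in\Z[t,t^{-1}]$ be the character of $F(\C)$. There are unique $a_i\in R(U(n))$ with
\begin{equation}\label{eqn:a}
 f(x)\equiv a_0+a_1x+\dots+a_\ell x^\ell \mod (x-t_1)\cdots(x-t_n)\ .
\end{equation}
Denote the mapping cone of $a\in KK^{U(n)}(\C,\C)$ by $C_a$. Our main results, Thm.~\ref{thm:KK} and Thm.~\ref{thm:main}, are a $KK^{U(n)}$-equivalence and an isomorphism of $R_F(G)$-modules
\begin{align*}
 C^*(\cE)&\simeq D\otimes C_{a_1}\otimes\dots\otimes C_{a_\ell}\ ,\\
 K^G_j(C^*(\cE))&\cong\bigoplus_{k\equiv j\bmod 2}H^k(a_1,\dots,a_\ell;R_F(G))\ ,
\end{align*}
where $H^k$ is Koszul cohomology. The summand $H^\ell$ is $R_F(G)/J_F$. We obtain the following answers to the questions above.
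\begin{itemize}
 \item Let $n\geq3$ and let $f$ be a non-constant polynomial. Then \eqref{eqn:conj} holds if and only if there is no prime modulo which $f$ is a non-zero constant (Cor.~\ref{cor:conj}). It therefore holds for all powers of the exterior algebra. It fails for $F(V)=\bigoplus_k(\C^2)^{\otimes k}\otimes\Lambda^kV$.
 \item The graded version of \eqref{eqn:conj} holds for all non-trivial symmetric functors in the sense of \cite{EP2} (Thm.~\ref{thm:graded}).
 \item The twist is multiplicative (Cor.~\ref{cor:mult}), and the product of $R_F(G)/J_F$ is the resulting Pontryagin product (Cor.~\ref{cor:ring}). We prove multiplicativity in $KK$-theory over $G\times G$, and do not claim an isomorphism of Fell bundles.
\end{itemize}
Since a $KK$-equivalence can be restricted to subgroups, we also get the non-equivariant groups (Cor.~\ref{cor:noneq}). For classical twists these are due to Hopkins, Braun \cite{Braun} and Douglas \cite{Douglas}.

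Several of our tools have precedents. Koszul resolutions are central to \cite{Braun,Douglas}, and Koszul complexes over the maximal torus are used in \cite{ACG,EP1,EP2}. The passage from the torus to $G$ by Weyl group invariants is the step in the latter papers that needs rational coefficients. We replace it by an argument with Miller's rank filtration of $U(n)$ \cite{Miller}. A Koszul complex was conjectured by Ullman \cite{Ullman} to describe the untwisted $K$-theory of a related tower. The suspension of projective space is used to study twists over $SU(n)$ in \cite{Douglas,Pennig}.

\subsection*{Roadmap}
Sec.~\ref{sec:prelim} collects what we need about $KK$-theory, twists and the rank filtration. In Sec.~\ref{sec:mult} we extend $\cE$ to $U(n)$ and show that it is flat over the maximal torus. A trace argument shows that a twist with this property is trivial in $KK$-theory as soon as its monodromy is trivial (Thm.~\ref{thm:rigidity}). Multiplicativity follows. In Sec.~\ref{sec:KK} we use it to pull the twist back along the multiplication of $n$ complex reflections. This gives a morphism to a tensor product of mapping cones, and a comparison of two determinants shows that it is invertible. Sec.~\ref{sec:groups} contains the computation of the $K$-groups. The extension problems that arise there are solved in the appendix.

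\section{Preliminaries}\label{sec:prelim}
Let $U=U(n)$, with diagonal torus $\bT$. To pass from $U$ to $G$ we need an auxiliary circle $S$, with $R(S)=\Z[u,u^{-1}]$. Let
\[
 \Gamma=U\times S\ ,\qquad T=\bT\times S\ .
\]
The group $\Gamma$ acts on $U$ by conjugation and on $D$ via $\mathrm{Ad}\,F(\rho)$, with $S$ acting trivially. For a closed subgroup $H\subset\Gamma$ let $R_F(H)=R(H)[F(\rho)^{-1}]$, and note that $F(\rho)=\prod_jf(t_j)$. We write $R$ for the integral domain $R_F(T)$, and $e(s)=\exp(2\pi is)$.

\subsection{Equivariant Kasparov theory}
All $C^*$-algebras are separable, and ungraded until Sec.~\ref{subsec:graded}. We use Kasparov's categories $KK^H$ and $\RKK^H(X)$ of $H$-algebras and $H$-$C_0(X)$-algebras \cite{Kasparov} with the triangulated structure of \cite{MN}. Isomorphism in these categories is denoted by $\simeq$ and suspension by $\Sigma$. Equivariantly semisplit extensions give exact triangles in $KK^H$. As $H$ is compact, they include all extensions with nuclear quotient. For $a\in R(H)$ we choose a mapping cone $C_a$ that fits into an exact triangle
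\[
 \Sigma\C\to C_a\to\C\xrightarrow{\ a\ }\C\ .
\]
The long exact sequences show that $a^2$ acts by zero on $C_a$.

By continuity, $K^H_*(N\otimes D)=K^H_*(N)[F(\rho)^{-1}]$. Reindexing gives an equivariant isomorphism $D\otimes D\cong D$, and the embedding $\id\otimes1\colon D\to D\otimes D$ is a $KK^H$-equivalence \cite[Lem.~4.10]{EP1}. Thus $-\otimes D$ is a localisation functor, and the unit of $D$ induces an isomorphism
\begin{equation}\label{eqn:local}
 KK^H_*(D,N\otimes D)\cong K^H_*(N\otimes D)\ .
\end{equation}
In particular $KK^H(D,D)=R_F(H)$. We call an algebra \emph{cellular} if it lies in the thick subcategory of $KK^T$ generated by $D$.

The Dolbeault operator makes $\C$ a retract of $C(\Gamma/T)$ in $KK^\Gamma$, see \cite{RS}. Hence the restriction $K^\Gamma_*\to K^T_*$ has a natural left inverse. We also obtain:

\begin{lemma}\label{lem:detect}
A morphism in $KK^\Gamma$ between cellular algebras is invertible if it induces an isomorphism on $K^T_*$.
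\end{lemma}
\begin{proof}
Its cone $N$ is cellular, so $N\simeq N\otimes D$ in $KK^T$, and $KK^T_*(D,N)=0$ by \eqref{eqn:local}. Using cellularity again we get $KK^T(N,N)=0$. By induction from $T$ to $\Gamma$ we have $C(\Gamma/T)\otimes N\simeq0$, and $N$ is a retract of this algebra.
\end{proof}

\subsection{Twists}
\begin{definition}
A \emph{twist} over a second countable locally compact $H$-space $X$ is an $H$-$C_0(X)$-algebra $A$ with the following property: each point has a closed invariant neighbourhood $V$ such that $A(V)$ is equivariantly and $C_0(V)$-linearly Morita equivalent to $C_0(V,D)$.
\end{definition}

After tensoring with $\bK(L^2(H)\otimes\ell^2(\N))$ these Morita equivalences become isomorphisms \cite{MP}. We stabilise in this way without further mention. A twist is then the section algebra of a bundle that is equivariantly trivial over invariant neighbourhoods. Pullbacks and fibrewise tensor products $\otimes_X$ of twists are twists. The usual proof of homotopy invariance, carried out with invariant partitions of unity, shows that a twist over $X\times[0,1]$ is isomorphic to the pullback of its restriction to $X\times\{0\}$, by an isomorphism that is the identity over $X\times\{0\}$.

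For a locally closed invariant subset $Z\subset X$ let $A(Z)$ be the algebra of sections over $Z$ vanishing at infinity. A morphism $A\to A'$ in $\RKK^H(X)$ induces morphisms $A(Z)\to A'(Z)$ compatible with the long exact sequences of closed pairs.

\subsection{The rank filtration}
Filter $X=U^r$ by the closed invariant subsets
\[
 X_k=\Big\{(g_1,\dots,g_r)\ \Big|\ \sum_i\operatorname{rank}(g_i-1)\leq k\Big\}
\]
and let $X_k^\circ=X_k\setminus X_{k-1}$. The $T$-fixed points form the torus $Z=\bT^r$. The sets $Z_k=Z\cap X_k$ are the skeleta of its product cell structure, and we write $Z_k^\circ=Z_k\setminus Z_{k-1}$. Let $\Delta=\prod_{i<j}(t_j-t_i)$.

\begin{lemma}\label{lem:cells}
Every $T$-equivariant twist $A$ over $X$ is cellular. The restriction
\[
 \operatorname{res}\colon K^T_*(A(X_k^\circ))\to K^T_*(A(Z_k^\circ))
\]
is an injective map between free $R$-modules of the same finite rank, concentrated in degree $k \bmod 2$. For $r=1$ and $k\geq1$ its determinant is $\Delta^{\binom{n-1}{k-1}}$ up to a unit.
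\end{lemma}
\begin{proof}
Let $r=1$. The Cayley transform identifies $U_k^\circ$ with the bundle over the Grassmannian of $k$-planes whose fibre over $V$ is $\mathfrak u(V)$. For $J\subset\{1,\dots,n\}$ with $|J|=k$ let $O_J$ be its part over the Schubert cell centred at $\C^J$. That cell has weights $t_i/t_j$ with $i<j$, $j\in J$, $i\notin J$. The space $\mathfrak u(\C^J)$ is the sum of $\R^J$ and the weights $t_i/t_j$ with $i<j$ both in $J$. Thus $O_J\cong\R^J\times W_J$ for a complex representation $W_J$, whose Euler class is
\[
 \prod_{j\in J}\prod_{i<j}(t_j-t_i)
\]
up to a unit. By homotopy invariance $A$ is trivial over $O_J$. Bott periodicity gives $A(O_J)\simeq\Sigma^kD$, and restriction to the fixed points of $O_J$ is multiplication by the Euler class.

Order the cells by dimension, so that initial unions are closed in $U_k^\circ$. All boundary maps within $U_k^\circ$ vanish for reasons of parity. Hence both modules are free, and $\operatorname{res}$ is triangular with the Euler classes on the diagonal. Each $j$ lies in $\binom{n-1}{k-1}$ of the sets $J$, which gives the determinant. The algebra $A$ is cellular because it is an iterated extension of the $A(O_J)$. For general $r$ use products of these cells.
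\end{proof}

\section{Multiplicativity of exponential functor twists}\label{sec:mult}
\subsection{The Fell bundle over $U(n)$}
We recall the construction of \cite[Sec.~3]{EP1}, in a form that applies to $U$. Let
\[
 Y=\{(g,z)\in U\times(0,1)\ |\ e(z)\notin\EV(g)\}\ ,
\]
where $\EV(g)$ is the set of eigenvalues. For real numbers $z\leq w$ such that $e(z),e(w)\notin\EV(g)$ consider the external direct sum
\[
 E(g,z,w)=\bigoplus_{z<\lambda<w}\Eig(g,e(\lambda))\ .
\]
These spaces form vector bundles, and $E(g,z,w)\oplus E(g,w,w')=E(g,z,w')$. For $(g,z_1,z_2)$ in the groupoid $Y^{[2]}=Y\times_UY$ let
\[
 \cE_{(g,z_1,z_2)}=\varinjlim_{w\to\infty}\Hom\big(F(E(g,z_2,w)),F(E(g,z_1,w))\big)\ .
\]
The connecting maps use $\tau$ to tensor on the right with the identity of $F(E(g,w,w'))$, and the limit is completed in norm. Composition and adjoints are continuous at each finite stage. They turn $\cE$ into a saturated Fell bundle, on which $h\in U$ acts through $F(h)$.

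Taking $w\in z_2+\N$ identifies $\cE_{(g,z_1,z_2)}$, for $z_1\leq z_2$, with the right Hilbert $D$-module $F(E)\otimes D$, where $E=E(g,z_1,z_2)\subset\C^n$. The left action of $D$ is the shift that comes from
\[
 (E\oplus E^\perp)\oplus(E\oplus E^\perp)\oplus\cdots=E\oplus(E^\perp\oplus E)\oplus(E^\perp\oplus E)\oplus\cdots\ .
\]
Let $\cA$ be the $C^*$-algebra of this Fell bundle. The local sections $g\mapsto(g,z)$ show that it is a twist over $U$, exactly as in \cite[Lem.~4.3]{EP1}. We reserve the notation $C^*(\cE)$ for its restriction $\cA(G)$.

\begin{remark}
If $F$ is not symmetric, the order of the summands of $\C^n$ matters in the shift. In \cite[Lem.~3.7]{EP1} they are listed starting from the eigenvalue $1$. With that order the subalgebra $\End(F(E))\subset\End(F(\C^n))$ can jump when an eigenvalue crosses $1$. For $F=\Lambda^*$, for instance, odd operators acquire a parity factor. We start from $e(z)$ instead, which makes the shift continuous. The two conventions agree for symmetric functors. They always give the same equivariant Hilbert modules as fibres, and only these enter the differentials computed in \cite[Sec.~5]{EP1}.
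\end{remark}

Consider the infinite cyclic cover
\[
 \widetilde U=\{(g,s)\in U\times\R\ |\ \det g=e(s)\}\ ,
\]
which we identify with $G\times\R$ via $(h,s)\mapsto(e(s/n)h,s)$. Let $\widetilde{\cA}$ be the pullback of $\cA$ to $\widetilde U$. From now on let
\[
 A=\widetilde{\cA}\rtimes\Z=\cA\otimes_U{\det}^*(C_0(\R)\rtimes\Z)\ ,
\]
with $S$ acting by the dual action. This is a $\Gamma$-equivariant twist over $U$. Takai duality and homotopy invariance give
\begin{equation}\label{eqn:takai}
 A\rtimes S\simeq\widetilde{\cA}\simeq\Sigma C^*(\cE)\qquad\text{in }KK^U\ .
\end{equation}

\subsection{Flatness over the maximal torus}
\begin{definition}
A $T$-equivariant twist over $\R^N/\Z^N$, with trivial action on the base, is \emph{flat} if it is Morita equivalent, equivariantly and over the base, to the mapping torus
\[
 \{b\in C_b(\R^N,B)\ |\ b(y+k)=\beta_k(b(y))\text{ for }k\in\Z^N\}
\]
of an action $\beta$ of $\Z^N$ that commutes with $T$. Here $B$ is equivariantly Morita equivalent to $D$. The \emph{monodromy} is the homomorphism $\Z^N\to R^\times$ given by the action on $K^T_0(B)\cong R$.
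\end{definition}

The monodromy describes transport in the $K$-theory of the fibres along loops, so it only depends on the twist. Flatness is preserved by pullback along homomorphisms of tori and by tensor products. The monodromies are then pulled back and multiplied, respectively.

For symmetric $F$, a decomposition of the twist over the torus as a tensor product is given in \cite{EP2}. The next lemma is a weaker statement that holds for all $F$.

\begin{lemma}\label{lem:flat}
The twists $\cA(\bT)$ and $A(\bT)$ are flat. Their monodromies along the $j$th circle are $f(t_j)^\epsilon$ and $(u^{-1}f(t_j))^\epsilon$, for a sign $\epsilon$ independent of $j$ and a suitable choice of the generator $u$.
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_n\subset\C^n$ be the coordinate lines. For $k\in\N_0^n$ let $V_k=\bigoplus_jL_j^{\oplus k_j}$. Concatenation for each $j$ gives associative equivariant isomorphisms $V_k\oplus V_l\cong V_{k+l}$. Therefore the spaces
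\[
 M_k=\varinjlim_l\Hom(F(V_l),F(V_{k+l}))\ ,\qquad k\in\Z^n\ ,
\]
form a saturated $T$-equivariant Fell bundle over $\Z^n$. We have $M_0=D$, and $M_k=F(V_k)\otimes D$ as right modules for $k\in\N_0^n$.

For $g\in\bT$ with $e(z)\notin\EV(g)$ let $\log_zg$ be its preimage under $e$ in $(z-1,z)^n$. Listing the copies of each $L_j$ by increasing $\lambda$ identifies $E(g,z,w)$ with $V_{\log_wg-\log_zg}$, compatibly with concatenation. Hence
\[
 \cE_{(g,z_1,z_2)}=M_{\log_{z_2}g-\log_{z_1}g}\ .
\]
So over $\bT$ the bundle $\cE$ is the pullback along $\log$ of the Fell bundle $(y_1,y_2)\mapsto M_{y_2-y_1}$ over $\R^n\times_\bT\R^n$. The same formula over $Y|_\bT\times_\bT\R^n$ defines an equivalence of the two Fell bundles. Their algebras are therefore Morita equivalent \cite[Thm.~6.4]{MW}, equivariantly and over $\bT$.

Let $B$ be the $C^*$-algebra generated by the finite matrices $(b_{kl})_{k,l\in\Z^n}$ with $b_{kl}\in M_{l-k}$. The algebra of the second Fell bundle is the mapping torus for the translation of indices on $B$. Translation permutes the diagonal units $p_k$, and the Morita equivalence between $B$ and $p_0Bp_0=D$ sends $[p_k]$ to $[M_{-k}]$. This gives the first monodromy.

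Finally, $C_0(\R)\rtimes\Z$ is the mapping torus of the shift on $\bK(\ell^2(\Z))$, which acts on $K^S_0$ by $u^{\pm1}$.
\end{proof}

\subsection{A rigidity theorem}
\begin{lemma}\label{lem:trace}
Let $A'$ be a flat twist with trivial monodromy over $\R^N/\Z^N$. Then the inclusion of the open top cell induces an injection
\[
 K^T_*(A'((0,1)^N))\to K^T_*(A')\ .
\]
\end{lemma}
\begin{proof}
Let $A'$ be the mapping torus of $(B,\beta)$, and let $B'=B\rtimes T$. This algebra is Morita equivalent to $D\rtimes T$, which is a limit of matrix algebras over $C^*(T)$. So $B'$ is an AF-algebra with $K_0(B')=R$, and its positive cone consists of the fractions $[V]/F(\rho)^m$ for representations $V$.

Evaluation at a point $(t_1,\dots,t_n,u)\in\R_{>0}^{n+1}$ is a positive homomorphism $R\to\R$. As $B'$ is AF, it is induced by a unique densely defined lower semicontinuous trace. Since $\beta$ acts trivially on $K_0(B')$, uniqueness forces this trace to be invariant, so it extends to $B'\rtimes\Z^N$. The evaluations separate the elements of $R$. Therefore $K_*(B')\to K_*(B'\rtimes\Z^N)$ is injective.

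Connes' Thom isomorphism \cite{Connes} naturally identifies the $K$-theory of a crossed product by $\Z^N$ with that of the mapping torus, shifted by $N$. Apply it to the inclusion $c_0(\Z^N)\otimes B'\subset\bK(\ell^2(\Z^N))\otimes B'$, with the diagonal actions. Up to Morita equivalence, the induced map of crossed products is $B'\to B'\rtimes\Z^N$. The mapping torus of the smaller algebra is $C_0(\R^N,B')$, and the induced map on the $K$-theory of the mapping tori is the one in the statement.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Let $A'$ be a $\Gamma$-equivariant twist over $X=U^r$. Then $A'\simeq A'\otimes D$ in $\RKK^\Gamma(X)$. If the restriction of $A'$ to $Z=\bT^r$ is flat with trivial monodromy, then $A'\simeq C(X,D)$ in $\RKK^\Gamma(X)$.
\end{theorem}
\begin{proof}
We first note that invertibility in $\RKK^\Gamma(X)$ is a local property. Let $O,O'\subset X$ be open and invariant. Choose an invariant function $h\colon O\cup O'\to[0,1]$ that is $0$ outside $O$ and $1$ outside $O'$. Evaluation on the graph of $h$ is a $C(X)$-linear equivariant homotopy equivalence from
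\[
 \{\phi\in C([0,1],C_0(O\cup O'))\ |\ \phi(0)\in C_0(O),\ \phi(1)\in C_0(O')\}
\]
to $C_0(O\cap O')$. This gives a Mayer-Vietoris triangle in $\RKK^\Gamma(X)$. Tensor it over $X$ with a morphism. By the five lemma and induction, the morphism is invertible if it is invertible over each member of a finite invariant open cover. This applies to $\id\otimes1\colon A'\to A'\otimes D$ and proves the first statement.

Now suppose that $A'(Z)$ is flat with trivial monodromy. The set $Z_k^\circ$ is the disjoint union of the top cells of the $k$-dimensional coordinate subtori. Restricting to these subtori and using Lem.~\ref{lem:trace}, we see that $K^T_*(A'(Z_k^\circ))\to K^T_*(A'(Z_k))$ is injective. By Lem.~\ref{lem:cells} so is $K^T_*(A'(X_k^\circ))\to K^T_*(A'(Z_k))$, and this map factors through $K^T_*(A'(X_k))$. Hence the boundary maps of the pairs $(X_k,X_{k-1})$ vanish, and restriction to the identity element
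\[
 K^T_0(A')\to K^T_0(A'(1))
\]
is surjective. The same holds for the natural retract $K_0^\Gamma$. Choose $\xi\in K^\Gamma_0(A')$ that restricts to a generator of $K_0^\Gamma(A'(1))\cong R_F(\Gamma)$.

We view $\xi$ as a morphism $C(X)\to A'$ in $\RKK^\Gamma(X)$. It remains to show that $\xi\otimes\id_D\colon C(X,D)\to A'\otimes D$ is locally invertible. Let $g\in X$ have stabiliser $H$. Centralisers in $U$ are products of unitary groups, so there is a path from $1$ to $g$ in $X^H$. By homotopy invariance $\xi$ restricts to a generator of $K^H_0(A'(g))\cong R_F(H)$. Over a trivialising invariant neighbourhood $V$ of $g$, the class $\xi$ is thus an element of $K^0_\Gamma(V)[F(\rho)^{-1}]$ that is a unit on the orbit of $g$. By continuity of $K$-theory it is a unit if $V$ is small enough. Since $F(\rho)$ acts invertibly on $D$, the morphism $\xi\otimes\id_D$ is then invertible over $V$.
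\end{proof}

We fix Morita equivalences of $A(1)$ and $\cA(1)$ with $D$. They identify all tensor powers of these fibres with $D$ in $KK^\Gamma$.

\begin{corollary}\label{cor:mult}
Let $m\colon U^r\to U$ be the multiplication. There is an invertible morphism
\[
 \mu\colon m^*A\to A^{\otimes r}
\]
in $\RKK^\Gamma(U^r)$ that restricts to $\id_D$ at the identity element. The same is true for $\cA$.
\end{corollary}
\begin{proof}
Let $X=U^r$, and let $A^-$ be the pullback of $A$ along $g\mapsto m(g)^{-1}$. On $\bT^r$ this map and $m$ are homomorphisms. By Lem.~\ref{lem:flat}, both $m^*A\otimes_XA^-$ and $A^-\otimes_XA^{\otimes r}$ are flat over $\bT^r$ with trivial monodromy. Thm.~\ref{thm:rigidity} gives
\[
 m^*A\simeq m^*A\otimes D\simeq m^*A\otimes_XA^-\otimes_XA^{\otimes r}\simeq D\otimes A^{\otimes r}\simeq A^{\otimes r}\ .
\]
At the identity this is a unit of $R_F(\Gamma)$, and we divide by it. The proof for $\cA$ is identical.
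\end{proof}

\section{The equivariant $KK$-class of $C^*(\cE)$}\label{sec:KK}
\subsection{The twist over the complex reflections}
Let $\bP$ be the space of lines in $\C^n$ and let $x$ be the class of the tautological bundle. Then
\[
 P:=K^\Gamma_0(C(\bP,D))=R_F(\Gamma)[x]\big/\textstyle\prod_j(x-t_j)\ .
\]
Define $P_T$ in the same way over $R$. Restriction to the fixed point $L_j$ is the map $\operatorname{ev}_j\colon P_T\to R$ given by $x\mapsto t_j$. These maps are jointly injective. The element $f(x)\in P$ is a unit, since its norm is $F(\rho)$.

Let $Q=U_1$ be the first stage of the rank filtration, and let $\pi_L$ be the orthogonal projection onto a line $L$. The map
\[
 \gamma\colon[0,1]\times\bP\to Q\quad,\quad(s,L)\mapsto e(s\pi_L)
\]
collapses $\{0,1\}\times\bP$ to $1$, and maps the complement homeomorphically onto $Q\setminus\{1\}$. For $*$-homomorphisms $\alpha,\theta\colon B\to B'$ let
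\[
 M(\alpha,\theta)=\{(b,\phi)\in B\oplus C([0,1],B')\ |\ \phi(0)=\alpha(b),\ \phi(1)=\theta(b)\}\ .
\]
This is a semisplit extension of $B$ by $\Sigma B'$ with boundary class $\pm([\theta]-[\alpha])$. Fix a trivialisation of $\gamma^*A$ that is the identity at $s=0$. It gives
\[
 A(Q)=M(\alpha,\theta)\ ,\qquad B=A(1)\ ,\quad B'=C(\bP,B)\ ,
\]
where $\alpha$ is the inclusion of the constant functions and $\theta$ is equivariant.

By \eqref{eqn:local} we have $KK^\Gamma(B,B')=P$, with $[\alpha]=1$. The class $\operatorname{ev}_j[\theta]$ is the monodromy along the $j$th circle of $\bT$. So Lem.~\ref{lem:flat} gives $[\theta]=(u^{-1}f(x))^{\pm1}$. For either sign there is a unit $v\in P$ with
\begin{equation}\label{eqn:boundary}
 [\theta]-[\alpha]=v\,(f(x)-u)=\sum_{i=0}^{\ell}a_i'\,vx^i\ ,
\end{equation}
where $a_0'=a_0-u$ and $a_i'=a_i$ for $i>0$. By Lem.~\ref{lem:detect} the basis $v,vx,\dots,vx^\ell$ defines a $KK^\Gamma$-equivalence $D^{\oplus n}\to B'$. Let $\lambda_i\in KK^\Gamma(B',D)$, $0\leq i\leq\ell$, be the components of its inverse.

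We need to push the extension $A(Q)$ forward along $\lambda_i$ in a way that is compatible with tensor products of filtrations. For this we use the equivariant Cuntz picture \cite{Meyer}. Let $\sfq B=q(\bK(L^2(\Gamma))\otimes B)$. There is a natural $*$-homomorphism $\sfq B\to\bK(L^2(\Gamma))\otimes B$ which is a $KK^\Gamma$-equivalence, and $\lambda_i$ is represented by an equivariant $*$-homomorphism $l_i$ from $\sfq B'$ to the stabilisation of $D$. We obtain morphisms of semisplit extensions
\begin{equation}\label{eqn:zigzag}
 A(Q)\to\bK(L^2(\Gamma))\otimes A(Q)\leftarrow M(\sfq\alpha,\sfq\theta)\to N_i\ ,
\end{equation}
where $N_i=M(l_i\circ\sfq\alpha,l_i\circ\sfq\theta)$. The first two arrows are $KK^\Gamma$-equivalences on ideals and on quotients. The whole chain induces $\Sigma\lambda_i$ on the ideals and the identity on the quotients. By \eqref{eqn:boundary} we have $N_i\simeq D\otimes C_{a_i'}$, compatibly with the maps from $\Sigma D$.

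\subsection{The case $U(n)$}
Let $m\colon Q^n\to U$ be the multiplication, with the factors labelled $0,\dots,\ell$. Define $\Phi$ to be the composition
\[
 A\xrightarrow{\ m^*\ }(m^*A)(Q^n)\xrightarrow{\ \mu\ }A(Q)^{\otimes n}\longrightarrow N_0\otimes\dots\otimes N_\ell\ ,
\]
where the last arrow is the tensor product of the chains \eqref{eqn:zigzag}.

\begin{prop}\label{prop:U}
The morphism $\Phi$ is a $KK^\Gamma$-equivalence
\[
 A\simeq D\otimes C_{a_0-u}\otimes C_{a_1}\otimes\dots\otimes C_{a_\ell}\ .
\]
It restricts to an equivalence $A(U_n^\circ)\simeq\Sigma^nD$.
\end{prop}
\begin{proof}
A tensor product of $n$ semisplit extensions has a filtration by ideals. Its $k$th subquotient is a sum over the subsets $I\subset\{0,\dots,\ell\}$ with $|I|=k$. The summand for $I$ has the ideal in the places $i\in I$ and the quotient in the others. For $A(Q)^{\otimes n}$ this is the rank filtration of $Q^n$. A product of $k$ complex reflections lies in $U_k$, so every arrow in the definition of $\Phi$ preserves the filtrations. By the five lemma and Lem.~\ref{lem:detect} it suffices to show that the induced maps
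\[
 \Phi^k\colon K^T_k(A(U_k^\circ))\to\bigoplus_{|I|=k}R
\]
are bijective. This is clear for $k=0$. Let $k\geq1$ and $I=\{i_1<\dots<i_k\}$. The $I$-component of $\Phi^k$ is
\[
 \Phi^k_I=(\lambda_{i_1}\otimes\dots\otimes\lambda_{i_k})\circ\delta_I\ ,
\]
where $\delta_I$ is induced by $\mu\circ m^*$ and takes values in
\[
 K^T_k(C_0((0,1)^k\times\bP^k,D))=P_T^{\otimes k}\ .
\]

Let $y\in K^T_k(A(U_k^\circ))$. We compute $\delta_I(y)$ at a fixed point $(L_{j_1},\dots,L_{j_k})$ of $\bP^k$. Consider
\[
 \gamma_{\mathbf j}\colon[0,1]^k\to\bT\quad,\quad s\mapsto e(s_1\pi_{L_{j_1}}+\dots+s_k\pi_{L_{j_k}})\ .
\]
This map takes values in $U_k$ and sends the boundary into $U_{k-1}$. The value we want is obtained by pulling $y$ back along $\gamma_{\mathbf j}$ and applying an equivalence
\begin{equation}\label{eqn:cube}
 \gamma_{\mathbf j}^*A\simeq C([0,1]^k,D)\qquad\text{in }\RKK^T([0,1]^k)\ .
\end{equation}
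This equivalence is built from $\mu$ and the trivialisation of $\gamma^*A$, so it is $\id_D$ at the origin. Evaluation at the origin identifies the endomorphisms of $C([0,1]^k,D)$ in this category with $R$. Hence there is only one equivalence \eqref{eqn:cube} that is $\id_D$ at the origin. In particular, it is independent of $I$ and compatible with permutations of the coordinates.

It follows that $\delta_I=\delta$ does not depend on $I$. If two of the indices $j_1,\dots,j_k$ agree, the image of $\gamma_{\mathbf j}$ lies in $U_{k-1}$, and the value is zero. Otherwise let $J=\{j_1,\dots,j_k\}$. Then $\gamma_{\mathbf j}$ is the characteristic map of the $J$th cell of $\bT$, up to a permutation of coordinates, and
\[
 (\operatorname{ev}_{j_1}\otimes\dots\otimes\operatorname{ev}_{j_k})\,\delta(y)=\sgn(\mathbf j)\operatorname{res}(y)_J\ .
\]
Here $\sgn(\mathbf j)$ is the sign of that permutation, and $\operatorname{res}(y)_J\in R$ is the $J$-component of the restriction in Lem.~\ref{lem:cells}.

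Over the fraction field of $R$ the $\operatorname{ev}_j$ form a basis of the dual of $P_T$. So $\delta(y)$ is an alternating $k$-linear form on that dual. We have $\operatorname{ev}_j=\sum_i\mathcal V_{ji}\lambda_i$ with $\mathcal V_{ji}=\operatorname{ev}_j(v)\,t_j^i$. Expanding the alternating form gives
\[
 \operatorname{res}=(\Lambda^k\mathcal V)\circ\Phi^k\ .
\]
Up to a unit, $\det\mathcal V$ is the Vandermonde determinant $\Delta$. Therefore $\det(\Lambda^k\mathcal V)$ is $\Delta^{\binom{n-1}{k-1}}$ up to a unit. By Lem.~\ref{lem:cells} the same is true for $\det(\operatorname{res})$. Since $R$ is a domain, $\det\Phi^k$ is a unit.
\end{proof}

\subsection{The case $SU(n)$}
Let $J_F=(a_1,\dots,a_\ell)\subset R_F(G)$. This is the higher fusion ideal of \cite{EP1,EP2}. Indeed, by Laplace expansion the generators given there are, up to sign,
\[
 \sum_{j=1}^n\frac{f(t_j)\,t_j^i}{\prod_{k\neq j}(t_j-t_k)}=a_{\ell-i}+h_1a_{\ell-i+1}+\dots+h_ia_\ell\ ,\qquad0\leq i<\ell\ ,
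\]
where the $h_k$ are the complete symmetric polynomials.

The twist is trivial over a small invariant ball around $1\in G$, and the adjoint representation of $G$ is spin. The Thom isomorphism followed by extension by zero therefore defines
\[
 \iota_!\colon R_F(G)\to K^G_{\dim(G)}(C^*(\cE))\ .
\]
Note that $\dim(G)\equiv\ell\bmod2$.

\begin{theorem}\label{thm:KK}
For every $n\geq2$ and every exponential functor $F$ there is a $KK^{U(n)}$-equivalence
\[
 C^*(\cE)\simeq\sfK:=D\otimes C_{a_1}\otimes\dots\otimes C_{a_\ell}\ .
\]
It identifies the image of $\iota_!$ with the image $\mathcal I$ of $K^G_*(\Sigma^\ell D)\to K^G_*(\sfK)$.
\end{theorem}
\begin{proof}
Taking norms in \eqref{eqn:a} gives $F(\rho)\equiv a_0^n$ modulo $(a_1,\dots,a_\ell)$. The elements $a_1,\dots,a_\ell$ act nilpotently on $\sfK$, and $F(\rho)$ acts invertibly. Thus $a_0$ acts invertibly on $\sfK$.

By Prop.~\ref{prop:U}, $A$ is the mapping cone of $a_0-u$ on $\sfK$, where $S$ acts trivially on $\sfK$. The functor $-\rtimes S\colon KK^\Gamma\to KK^U$ preserves mapping cones. So $A\rtimes S$ is the mapping cone of
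\[
 a_0-\mathrm{shift}\colon\bigoplus_\Z\sfK\to\bigoplus_\Z\sfK\ .
\]
These sums are coproducts in $KK^U$. After rescaling the summands by powers of $a_0$ the map becomes $1-\mathrm{shift}$. This is a split monomorphism, and each summand maps isomorphically onto its cokernel. Hence $A\rtimes S\simeq\Sigma\sfK$, with $u$ acting as $a_0$. Together with \eqref{eqn:takai} this proves the first statement.

The module $\mathcal I$ is annihilated by $J_F$, and $a_0$ is a unit modulo $J_F$. By the last part of Prop.~\ref{prop:U}, $\mathcal I$ therefore corresponds to the image of
\[
 K^{G\times S}_*(A(U_n^\circ))\to K^{G\times S}_*(A)=K^G_*(\widetilde{\cA})\ .
\]
The left hand side is the $K^G$-theory of $\widetilde{\cA}$ over the preimage of $U_n^\circ$. This preimage consists of copies of $\mathfrak u(n)$, which are permuted transitively by the powers of $u$. So $\mathcal I$ is generated over $R_F(G)[u^{\pm1}]$, and hence over $R_F(G)$, by the Thom class of any one copy. One of them is centred at $(-1,n/2)\in\widetilde U$, which is $(1,n/2)\in G\times\R$. Up to a unit, its Thom class is the suspension of $\iota_!(1)$.
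\end{proof}

\section{The integral higher twisted $K$-groups of $SU(n)$}\label{sec:groups}
\subsection{Koszul cohomology}
Let $a=(a_1,\dots,a_\ell)$ be a sequence in a commutative ring $R'$. We write $H^*(a;R')$ for the cohomology of the complex $(\Lambda^*(R')^\ell,\,a\wedge-)$. The filtration of $\sfK$ gives a spectral sequence from Koszul cohomology to $K$-theory. Our sequence need not be regular, so there might be differentials and non-trivial extensions. The following result, proven in the appendix, excludes both.

\begin{prop}\label{prop:split}
Let $H$ be a compact Lie group, let $c\geq1$ be an integer, and let $b=(b_1,\dots,b_\ell)$ be a sequence in $R(H)$ with $H^k(b;R(H))=0$ for $k\leq\ell-2$. Then there are isomorphisms of $R(H)$-modules
\[
 K^H_j(C_{cb_1}\otimes\dots\otimes C_{cb_\ell})\cong\bigoplus_{k\equiv j\bmod2}H^k(cb;R(H))\ ,
\]
under which $H^\ell$ is the image of $K^H_*(\Sigma^\ell\C)$.
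\end{prop}

If $f$ is not constant, let
\[
 c=\gcd\{f_k\ |\ k\neq0\}\ ,\qquad f=f_0+c\tilde f\ .
\]
Let $b_0,\dots,b_\ell\in R(G)$ be the coefficients \eqref{eqn:a} of $\tilde f$, and write $b=(b_1,\dots,b_\ell)$. Then $a=cb$.

\begin{lemma}\label{lem:height}
For every non-constant $f\in\Z[t,t^{-1}]$ we have $H^k(b;R(G))=0$ for $k\leq\ell-2$. If $f\in\Z[t]$ or $f\in\Z[t^{-1}]$, this also holds for $k=\ell-1$, and $R(G)/(b)$ is torsion-free.
\end{lemma}
\begin{proof}
Let $\Bbbk$ be an algebraically closed field of any characteristic. By the choice of $c$, the Laurent polynomial $\tilde f$ is not constant over $\Bbbk$. The zero set of $b$ in $\operatorname{Spec}(R(G)\otimes\Bbbk)=\mathbb A^\ell_\Bbbk$ is contained in the image of
\[
 V=\{(t_1,\dots,t_n)\in(\Bbbk^\times)^n\ |\ t_1\cdots t_n=1,\ \tilde f(t_1)=\dots=\tilde f(t_n)\}\ .
\]
The function $t_1$ has finite fibres on $V$, so $\dim V\leq1$.

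Suppose that $f\in\Z[t]$ and that $V$ contains a curve. Then $t_1$ is not constant on the curve, so it has a pole at some place of its function field. At this place $\tilde f(t_j)=\tilde f(t_1)$ has a pole, and so every $t_j$ has one. This contradicts $t_1\cdots t_n=1$. Hence $V$ is finite. For $f\in\Z[t^{-1}]$ invert the variables.

It follows that $(b)$ has height at least $\ell-1$ in the polynomial ring $R(G)$. In the two special cases it has height at least $\ell$, and $(b,p)$ has height at least $\ell+1$ for each prime $p$. Here the unit ideal has infinite height. As $R(G)$ is Cohen-Macaulay, Koszul cohomology vanishes below the height \cite[Thm.~17.4]{Eisenbud}. For the sequence $(b,p)$, vanishing in degree $\ell$ says that $p$ acts injectively on $R(G)/(b)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=SU(n)$ with $n\geq2$, and let $F$ be any exponential functor. There are isomorphisms of $R_F(G)$-modules
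\[
 K^G_j(C^*(\cE))\cong\bigoplus_{k\equiv j\bmod2}H^k(a_1,\dots,a_\ell;R_F(G))\ .
\]
The map $\iota_!$ has kernel $J_F$, and its image is the summand $H^\ell=R_F(G)/J_F$.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:KK} we have to compute $K^G_*(C_{a_1}\otimes\dots\otimes C_{a_\ell})[F(\rho)^{-1}]$. If $f$ is constant, then $a=0$ and $C_0\simeq\C\oplus\Sigma\C$. Otherwise Prop.~\ref{prop:split} applies by Lem.~\ref{lem:height}. Localisation is exact, which gives the formula. The class $\iota_!(1)$ generates $H^\ell$ by Thm.~\ref{thm:KK}, so its annihilator is $J_F$.
\end{proof}

\begin{corollary}\label{cor:conj}
Suppose that $f$ is a non-constant polynomial in $t$ or in $t^{-1}$. Let $B^k=b\wedge\Lambda^{k-1}R_F(G)^\ell$. Then
\[
 K^G_*(C^*(\cE))\cong R_F(G)/J_F\ \oplus\ \bigoplus_{k=1}^{n-2}B^k/cB^k\ ,
\]
with the first summand in degree $\dim(G)$ and $B^k/cB^k$ in degree $k$.
\begin{enumerate}[a)]
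 \item If every prime divisor of $c$ divides $f_0$, then \eqref{eqn:conj} holds and $R_F(G)/J_F$ is torsion-free.
 \item Otherwise all $n-2$ additional summands are non-zero. In particular, $K^G_{\dim(G)+1}(C^*(\cE))\neq0$ for $n\geq3$.
\end{enumerate}
\end{corollary}
\begin{proof}
The complexes for $b$ and $cb$ have the same cocycles, since $R_F(G)$ is torsion-free. By Lem.~\ref{lem:height} the cocycles in degree $k<\ell$ are $B^k$, with $B^0=0$. The coboundaries for $cb$ are $cB^k$. This proves the formula.

Modulo a prime $p$ dividing $c$ we have $F(\rho)\equiv f_0^n$. So $p$ is a unit in $R_F(G)$ if and only if $p$ divides $f_0$. In case a) the integer $c$ is therefore a unit, $J_F=(b)$, and Lem.~\ref{lem:height} gives the claim. In case b) it lies in a maximal ideal. For $1\leq k\leq\ell$ the module $B^k$ is a non-zero finitely generated submodule of a free module over a domain. Its localisation at that maximal ideal is non-zero, so $B^k\neq cB^k$ by Nakayama's lemma.
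\end{proof}

\subsection{The ring structure}
Let $m\colon G\times G\to G$ be the multiplication. The equivariant diffeomorphism $(g,h)\mapsto(g,gh)$ identifies $m^*C^*(\cE)$ with $C(G)\otimes C^*(\cE)$. The equivariant Dirac class of $G$ then defines a push-forward $m_!$ of degree $\dim(G)$. Restricting the morphism $\mu$ of Cor.~\ref{cor:mult} to $G\times G$, we obtain an $R_F(G)$-bilinear Pontryagin product on $K^G_{\dim(G)}(C^*(\cE))$,
\[
 y\star y'=m_!\,\mu^{-1}(y\otimes y')\ .
\]

\begin{corollary}\label{cor:ring}
For the appropriate orientation of $G$ we have $\iota_!(r)\star\iota_!(r')=\iota_!(rr')$. Thus $\iota_!$ induces a ring isomorphism from $R_F(G)/J_F$ onto its image. In case a) of Cor.~\ref{cor:conj} this image is all of $K^G_*(C^*(\cE))$.
\end{corollary}
\begin{proof}
By bilinearity we may take $r=r'=1$. The class $\iota_!(1)\otimes\iota_!(1)$ is the Thom class of an invariant ball around $(1,1)$. Over the closed ball both twists are trivial, and $\mu$ is determined by its value $\id_D$ at the centre. So $\mu^{-1}$ maps the class to the corresponding Thom class for $m^*C^*(\cE)$. In $C(G)\otimes C^*(\cE)$ this is, up to sign, the product of the Bott class at $1\in G$ and $\iota_!(1)$. The Bott class pairs with the Dirac class to $\pm1$. We orient the Dirac class so that the total sign is positive.
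\end{proof}

\subsection{Explicit computations}
\begin{example}
For $F=(\Lambda^*)^{\otimes m}$ with $m\geq1$ we have $f=(1+t)^m$ and $c=1$. So \eqref{eqn:conj} holds for all $m$ and $n$. The ideal $J_F$ is generated by
\[
 \sum_{k=i}^m\binom mk\mathrm{Sym}^{k-i}(\rho)\ ,\qquad1\leq i\leq n-1\ .
\]
\end{example}

\begin{example}\label{ex:counter}
Let $F^W(V)=\bigoplus_kW^{\otimes k}\otimes\Lambda^kV$ be the functor from \cite[Sec.~2.2]{EP1}, with $\dim W=c\geq2$. Then $f=1+ct$ and $a=(c,0,\dots,0)$. Since $F(\rho)\equiv1$ modulo $c$, we obtain for $n\geq3$
\[
 K^G_0(C^*(\cE))\cong K^G_1(C^*(\cE))\cong\big(R(G)/cR(G)\big)^{\oplus2^{n-3}}\ .
\]
Hence \cite[Thm.~5.16]{EP1} is false over the integers. The extra class for $n=3$ can be seen directly in the complex of \cite[Lem.~5.9]{EP1}. All twisting factors there are $1$ modulo $c$, so $d_0(1,1,1)/c$ is a cocycle. It is not a coboundary, because $d_0$ is injective and $c$ is not a unit.
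\end{example}

\begin{example}
If $f$ has both positive and negative exponents, a second group can survive rationalisation. Let $n=4$ and $F=\det^{-2}\otimes(\Lambda^*)^{\otimes4}$. With $s_i=\Lambda^i\rho$ we have
\[
 f(x)\equiv(s_1+4)x+(6-s_2)+(s_3+4)x^{-1}\ .
\]
Using the basis $1,x,x^{-1},x^2$ we may replace $a$ by $(s_1+4,s_3+4,0)$. Modulo these elements $F(\rho)=(s_2-6)^4$. So both $K$-groups are isomorphic to $\Z[s_2][(s_2-6)^{-1}]$.
\end{example}

\begin{corollary}\label{cor:noneq}
Let $N=\gcd\{f^{(i)}(1)/i!\ |\ 1\leq i\leq n-1\}$ and $d=f(1)$. If $N\neq0$, then the non-equivariant higher twisted $K$-theory of $SU(n)$ is
\[
 K_j(C^*(\cE))\cong\bigoplus_{k\equiv j-1\bmod2}\big(\Z[\tfrac1d]/N\big)\otimes\Lambda^k\Z^{n-2}\ .
\]
If $N=0$, then $K_*(C^*(\cE))\cong\Z[\frac1d]\otimes\Lambda^*\Z^{n-1}$.
\end{corollary}
\begin{proof}
Restrict Thm.~\ref{thm:KK} to the trivial group. The modulus in \eqref{eqn:a} becomes $(x-1)^n$, so $\gcd(a_1,\dots,a_\ell)=N$. The case $N=0$ is clear. Otherwise $a/N$ is unimodular and Prop.~\ref{prop:split} applies. A change of basis identifies the Koszul complex with that of $(N,0,\dots,0)$.
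\end{proof}

\subsection{Graded twists}\label{subsec:graded}
In \cite{EP2} an exponential functor is symmetric monoidal, takes values in super-vector spaces, and has no negative weights on $F(\C)$. The grading of $F$ induces one on $C^*(\cE)$. The ring $R_F(G)$ and the ideal $J_F$ are formed from the supercharacter $f^s$ of $F(\C)$. We keep the letter $f$ for the ordinary character.

\begin{lemma}\label{lem:symmetric}
For such a functor $f=t^i(1+t)^j$ with $i,j\geq0$, and the grading operator of $F(V)$ is $F(-\id_V)$.
\end{lemma}
\begin{proof}
The permutation matrix $\sigma\in U(k)$ of a $k$-cycle acts on $F(\C)^{\otimes k}$ by the graded cyclic permutation. Its eigenvalues are the $k$th roots of unity. Computing the supertrace of $F(t\sigma)$ in these two ways, and for $k=2$ also the trace, gives
\[
 f^s(t^k)=\prod_{\zeta^k=1}f^s(\zeta t)\ ,\qquad f^s(t^2)=f(t)f(-t)\ .
\]
The second identity shows that $f^s\neq0$. By the first, its leading coefficient is $\pm1$, and the multiset of its non-zero roots is invariant under all power maps. So all of these roots are $1$. Since $f(1)>0$, the second identity now forces $f=t^i(1+t)^j$ and $f^s(t)=f(-t)$. Thus the weight $k$ part of $F(\C)$ has parity $k$. The statement for general $V$ follows using $\tau$.
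\end{proof}

\begin{theorem}\label{thm:graded}
Let $F$ be an exponential functor in the sense of \cite{EP2} with $f\neq1$. Then \eqref{eqn:conj} holds for the graded equivariant $K$-groups, for all $n\geq2$.
\end{theorem}
\begin{proof}
For a $U$-algebra $B$ let $B^{\mathrm{gr}}$ be $B$ graded by the action of the central element $-1\in U$. By Lem.~\ref{lem:symmetric} the algebra in question is $C^*(\cE)^{\mathrm{gr}}$, where $\cE$ is built from the underlying ungraded functor.

As a functor to graded $KK^U$-theory, $B\mapsto B^{\mathrm{gr}}$ is homotopy invariant, stable and split exact. It therefore factors through $KK^U$ \cite{Meyer}. It preserves semisplit extensions and mapping cones, and it acts on $R(U)$ by $t_j\mapsto-t_j$. Up to sign, this substitution turns the $a_i$ into the coefficients \eqref{eqn:a} of $f^s(t)=f(-t)$.

By Thm.~\ref{thm:KK} we may replace $C^*(\cE)^{\mathrm{gr}}$ by $\sfK^{\mathrm{gr}}$. The filtration of $\sfK$ gives a spectral sequence converging to $K^G_*(\sfK^{\mathrm{gr}})$. Its first page is the Koszul complex for $f^s$ over $K^G_0(D^{\mathrm{gr}})=R_F(G)$. The polynomial $f^s$ is non-constant and has $c=1$. By Lem.~\ref{lem:height} the second page is $R_F(G)/J_F$, concentrated in degree $\ell$.
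\end{proof}

\begin{remark}
The graded functors $F^W$ are listed among the examples in \cite{EP2}, but Lem.~\ref{lem:symmetric} shows that they are not symmetric for $\dim W\geq2$. Their graded $K$-groups are the same as those in Example~\ref{ex:counter}, since $C_c$ and $C_0$ can be chosen with trivial action.
\end{remark}

\appendix
\section{Proof of Prop.~\ref{prop:split}}
We write $K_*$ for $K^H_*$ and use homological indexing. Let $\Lambda_i=\Lambda^iR(H)^\ell$, with basis $\mathsf e_I$ and Koszul differential $d\mathsf e_j=b_j$. Denote its cycles and boundaries by $Z_i$ and $B_i$. Koszul homology in degree $i$ is Koszul cohomology in degree $\ell-i$. The hypothesis therefore says that $Z_i=B_i$ for $i\geq2$.

Let $X_j=\Sigma C_{cb_j}$, with exact triangle
\[
 \C\xrightarrow{\ cb_j\ }\C\xrightarrow{\ \eta_j\ }X_j\xrightarrow{\ \partial_j\ }\Sigma\C\ .
\]
The algebra $X=X_1\otimes\dots\otimes X_\ell$ has a filtration by ideals $\mathcal F_0\subset\dots\subset\mathcal F_\ell$, with $K_*(\mathcal F_i/\mathcal F_{i-1})=\Lambda_i$ concentrated in degree $i\bmod2$. We call the image in $\Lambda_i$ of a class in $K_*(\mathcal F_i)$ its \emph{symbol}. The spectral sequence has $d^1=cd$, so $E^2_i=Z_i/cB_i$.

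We will construct $R(H)$-linear maps $\Psi_i\colon E^2_i\to K_i(X)$ such that $\Psi_i(z)$ comes from a class in $K_i(\mathcal F_i)$ whose symbol represents $z$, up to a fixed invertible scalar. All elements of $E^2$ are then permanent cycles, and $\bigoplus_i\Psi_i$ is an isomorphism on the associated graded modules. This proves the proposition.

We have $K_0(\mathcal F_0)=Z_0$ and $K_1(\mathcal F_1)=Z_1$. For $i=0,1$ the submodule $cB_i$ is the image of the boundary map from $K_*(\mathcal F_{i+1}/\mathcal F_i)$. So the inclusions into $X$ induce $\Psi_0$ and $\Psi_1$. If $c=1$, then $E^2_i=0$ for $i\geq2$ and we are done. Let $c>1$.

We need the product on $K$-theory modulo $c$ due to Araki and Toda \cite{AT}, and recall its construction. Choose an exact triangle
\[
 \C\xrightarrow{\ c\ }\C\xrightarrow{\ \eta\ }M\xrightarrow{\ \beta\ }\Sigma\C
\]
with trivial action, and let $\bar\beta=\eta\beta$. By the universal coefficient theorem, $KK_0(M,M)$ and $KK_1(M,M)$ are cyclic of order $c$, generated by $\id$ and $\bar\beta$. Since $c\cdot\id=0$, the morphism $\eta\otimes\id$ has a left inverse $\nu\colon M\otimes M\to M$. Evaluation on $K_0$ shows that also $\nu(\id\otimes\eta)=\id$. The class
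\[
 \bar\beta\nu-\nu(\bar\beta\otimes\id+\id\otimes\bar\beta)
\]
vanishes on $\eta\otimes\id$, so it equals $y(\beta\otimes\id)$ for some $y\in\Z/c$. It also vanishes on $\id\otimes\eta$, which gives $y\bar\beta=0$ and hence $y=0$. Thus $K_*(-;\Z/c)=K_*(M\otimes-)$ has a natural unital $R(H)$-bilinear external product, for which $\bar\beta$ is a graded derivation. We will not need associativity.

Complete $(1,b_j)$ to a morphism of triangles. This gives $\kappa_j\colon M\to X_j$ with $\kappa_j\eta=b_j\eta_j$ and $\partial_j\kappa_j=\beta$. Non-equivariantly, both $\beta\otimes\id$ and $\id\otimes\beta$ are isomorphisms $K_1(M\otimes M)\to K_0(M)=\Z/c$. Take the class that the first map sends to $1$, and apply $\id\otimes\kappa_j$ to it. We obtain $\varepsilon_j\in K_1(X_j;\Z/c)$ with
\[
 \bar\beta\varepsilon_j=b_j\cdot1_j\ ,\qquad\partial_j\varepsilon_j=w\ .
\]
Here $1_j$ is the reduction of $\eta_j$, and $w\in(\Z/c)^\times$ does not depend on $j$.

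Define an $R(H)$-linear map $\varepsilon\colon\Lambda_*\to K_*(X;\Z/c)$ as follows. The class $\varepsilon(\mathsf e_I)$ is the product, bracketed from the left, with $j$th factor $\varepsilon_j$ for $j\in I$ and $1_j$ otherwise. It is already defined in $K_*(\mathcal F_{|I|};\Z/c)$, where it has symbol $w^{|I|}\mathsf e_I$. The derivation property gives
\begin{equation}\label{eqn:bockstein}
 \bar\beta\varepsilon(\mathsf e_I)=\varepsilon(d\mathsf e_I)\qquad\text{in }K_*(\mathcal F_{|I|};\Z/c)\ .
\end{equation}
Since $\beta\bar\beta=0$, the map $\beta\varepsilon\colon\Lambda_{i+1}\to K_i(X)$ vanishes on $c\Lambda_{i+1}+d\Lambda_{i+2}$. For $i\geq2$ the hypothesis shows that $d$ induces an isomorphism
\[
 \Lambda_{i+1}/(c\Lambda_{i+1}+d\Lambda_{i+2})\cong B_i/cB_i=E^2_i\ .
\]
So $\Psi_i(dy)=\beta\varepsilon(y)$ is well-defined.

It remains to compute the symbols. Let $|I|=i+1$. The class $\beta\varepsilon(\mathsf e_I)\in K_i(\mathcal F_{i+1})$ lifts to $K_i(\mathcal F_i)$, because $K_i(\mathcal F_{i+1}/\mathcal F_i)=0$. Let $z\in Z_i$ be the symbol of a lift. By \eqref{eqn:bockstein}, the reduction of the lift modulo $c$ differs from $\varepsilon(d\mathsf e_I)$ by a boundary from $K_*(\mathcal F_{i+1}/\mathcal F_i;\Z/c)$. Such a boundary has symbol zero, since $cd$ vanishes modulo $c$. Therefore
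\[
 z\equiv w^i\,d\mathsf e_I\mod c\Lambda_i\ .
\]
As $R(H)$ is torsion-free, $Z_i\cap c\Lambda_i=cZ_i=cB_i$. Hence $z$ represents $w^i\,d\mathsf e_I$ in $E^2_i$, as required. \qed

\begin{thebibliography}{99}
\bibitem{ACG} A.~Adem, J.~Cantarero and J.~M.~G\'omez, \emph{Twisted equivariant $K$-theory of compact Lie group actions with maximal rank isotropy}, J. Math. Phys. 59 (2018).
\bibitem{AT} S.~Araki and H.~Toda, \emph{Multiplicative structures in mod $q$ cohomology theories I}, Osaka J. Math. 2 (1965), 71--115.
\bibitem{Braun} V.~Braun, \emph{Twisted $K$-theory of Lie groups}, J. High Energy Phys. 03 (2004), 029.
\bibitem{Connes} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\R$}, Adv. Math. 39 (1981), 31--55.
\bibitem{DP} M.~Dadarlat and U.~Pennig, \emph{A Dixmier-Douady theory for strongly self-absorbing $C^*$-algebras}, J. Reine Angew. Math. 718 (2016), 153--181.
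\bibitem{Douglas} C.~L.~Douglas, \emph{On the twisted $K$-homology of simple Lie groups}, Topology 45 (2006), 955--988.
\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.
\bibitem{EP1} D.~E.~Evans and U.~Pennig, \emph{Equivariant higher twisted $K$-theory of $SU(n)$ for exponential functor twists}, J. Topol. 15 (2022); arXiv:1906.08179.
\bibitem{EP2} D.~E.~Evans and U.~Pennig, \emph{Spectral sequence computation of higher twisted $K$-groups of $SU(n)$}, arXiv:2307.00423.
\bibitem{FHT} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, \emph{Loop groups and twisted $K$-theory I, II, III}, J. Topol. 4 (2011); J. Amer. Math. Soc. 26 (2013); Ann. of Math. 174 (2011).
\bibitem{Kasparov} G.~G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.
\bibitem{Meyer} R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms}, $K$-Theory 21 (2000), 201--228.
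\bibitem{MN} R.~Meyer and R.~Nest, \emph{The Baum-Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259.
\bibitem{Miller} H.~Miller, \emph{Stable splittings of Stiefel manifolds}, Topology 24 (1985), 411--419.
\bibitem{MP} J.~A.~Mingo and W.~J.~Phillips, \emph{Equivariant triviality theorems for Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. 91 (1984), 225--230.
\bibitem{MW} P.~S.~Muhly and D.~P.~Williams, \emph{Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math. 456 (2008).
\bibitem{Pennig} U.~Pennig, \emph{Exponential functors, $R$-matrices and twists}, Algebr. Geom. Topol. 20 (2020), 1279--1324.
\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for equivariant $K$-theory and $KK$-theory}, Mem. Amer. Math. Soc. 62 (1986), no.~348.
\bibitem{Ullman} H.~Ullman, \emph{The equivariant stable homotopy theory around isometric linear maps}, arXiv:1101.2142.
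\end{thebibliography}

\end{document}
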